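# Loop-free diagrams are dense: a short completeness proof for the diagrammatic calculus of behavioural distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Różowski, Piedeleu, Silva and Zanasi gave a sound and complete calculus of string diagrams for the behavioural distance between Milner's charts. We give a much shorter proof of their theorem, for the same calculus and for diagrams of all types. Loop-free diagrams are tuples of finite terms, for which completeness is a simple induction. Every left-to-right diagram is provably a limit of loop-free ones, because feedback can be approximated one wire at a time. The triangle inequality does the rest. The proof also shows that the infinitary rule is needed at most once, as the last step of a derivation.

## 1. Introduction

**Previous work.** Milner [9] axiomatised bisimilarity of finite charts. Różowski, Piedeleu, Silva and Zanasi [12] introduced a calculus of judgements $f\equiv_\varepsilon g$ between string diagrams. Their main theorem says that such a judgement is derivable exactly when the behaviours of $f$ and $g$ are at distance at most $\varepsilon$.

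Theirs is the only proof we know. It follows a method used for Markov chains [1] and regular expressions [11], and has five stages.

1. Put each diagram into a guarded matrix normal form, using a representation theorem from [10].
2. Prove by a limit argument that every diagram can be "co-copied".
3. Decompose a diagram into states, and extract a transition system with the same distances.
4. Express the distance as the infimum of a Kleene chain, using uniqueness of the fixed point and cocontinuity.
5. Simulate that chain in the calculus, using the coupling description of Hausdorff distance.

**What is new.** We replace these stages by a density argument. Loops enter only through a single equation in one unknown with a loop-free body. We need no guarded matrix normal form, no co-copying of diagrams with loops, no extracted transition system and no Kleene chain of pseudometrics. The only facts used about behavioural distance are that it is a pseudometric and satisfies its defining equation.

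The completeness proof is Section 4. It uses soundness, which we prove directly in Section 3. We take only definitions from [12]. We also obtain a small strengthening: every strict upper bound on the distance has a finite derivation.

**Credit for ideas.** Reasoning about recursive processes through finite approximations is the idea behind the approximation induction principle [13]. Larsen, Fahrenberg and Thrane [8] pass from finite to regular processes in a similar way, for simulation distances in a term calculus. Matching the summands of finite terms goes back to Hennessy and Milner [5], and is also the idea of stage 5 above. Lemma 2 uses Fox's argument [3]. Lemma 4(a) is part of the correspondence between traces and fixed points [4], and Lemma 4(b) is Milner's law for unguarded recursion. Bending wires and contracting under guards both occur in [12].

## 2. The calculus and the theorem

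### 2.1 Diagrams and rules

Fix an alphabet $\Sigma$. *Diagrams* are the morphisms of the free strict symmetric monoidal category on two objects $\blacktriangleright,\blacktriangleleft$ and the generators below. We write $;$ for composition from left to right, $\oplus$ for the product, $\sigma$ for symmetries, $n$ for $\blacktriangleright^n$, and $\mathrm{id}$ for $\mathrm{id}_1$. The generators are the *boxes*

$$\Delta:1\to2,\qquad {!}:1\to0,\qquad \nabla:2\to1,\qquad \iota:0\to1,\qquad a:1\to1\quad(a\in\Sigma),$$

together with $\mathrm{cup}:0\to{\blacktriangleright\blacktriangleleft}$ and $\mathrm{cap}:{\blacktriangleleft\blacktriangleright}\to0$.

A diagram is *forward* if it has a type $m\to n$. It is *loop-free* if it is built from boxes and forward identities and symmetries. A *wiring* is a diagram without boxes. We write $\nabla_n:2n\to n$ and $\iota_n:0\to n$ for the wire-by-wire versions of $\nabla$ and $\iota$. Thus

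$$\nabla_{n+1}=(\mathrm{id}_n\oplus\sigma_{1,n}\oplus\mathrm{id});(\nabla_n\oplus\nabla).$$

For $f:v{\blacktriangleright}\to w{\blacktriangleright}$, feedback on the last wire is

$$\mathrm{Tr}f=(\mathrm{id}_v\oplus\mathrm{cup});(f\oplus\mathrm{id}_\blacktriangleleft);(\mathrm{id}_w\oplus(\sigma;\mathrm{cap})).$$

We write $\mathrm{Tr}^k$ for its $k$-fold iterate.

The equational axioms of [12] are as follows.

- **A1, A2.** The two snake equations for cup and cap.
- **B1–B3.** $(\Delta,!)$ is a cocommutative comonoid.
- **B4–B6.** $(\nabla,\iota)$ is a commutative monoid.
- **B7–B9.** $\nabla;\Delta=(\Delta\oplus\Delta);\nabla_2$, and $\nabla;{!}={!}\oplus{!}$, and $\iota;\Delta=\iota\oplus\iota$.
- **B10.** $\Delta;\nabla=\mathrm{id}$.
- **B11.** $\mathrm{Tr}(\nabla;\Delta)=\mathrm{id}$. (By commutativity, it does not matter which wire is fed back.)
- **C1.** $\nabla;a=(a\oplus a);\nabla$.

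Judgements $f\equiv_\varepsilon g$, for $f,g$ of the same type and $\varepsilon\in\mathbb Q_{\ge0}$, are derived by these rules.

- **Refl.** $f\equiv_0g$ whenever $f=g$ follows from the equational axioms.
- **Top.** $f\equiv_1g$.
- **Sym.** From $f\equiv_\varepsilon g$ infer $g\equiv_\varepsilon f$.
- **Max.** From $f\equiv_\varepsilon g$ infer $f\equiv_{\varepsilon'}g$ for $\varepsilon'\ge\varepsilon$.
- **Triang.** From $f\equiv_\varepsilon g$ and $g\equiv_{\varepsilon'}h$ infer $f\equiv_{\varepsilon+\varepsilon'}h$.
- **Seq, Tens.** From $f\equiv_\varepsilon g$ and $f'\equiv_{\varepsilon'}g'$ infer $f;f'\equiv_{\max(\varepsilon,\varepsilon')}g;g'$, and likewise for $\oplus$.
- **Pref.** For $f,g:k\to n$ and $\vec a=a_1\oplus\dots\oplus a_k$, from $f\equiv_\varepsilon g$ infer $\vec a;f\equiv_{\varepsilon/2}\vec a;g$.
- **Codel.** $\iota_n\equiv_0\iota_m;f$ for every $f:m\to n$.
- **Cont.** From $f\equiv_{\varepsilon'}g$ for all $\varepsilon'>\varepsilon$ infer $f\equiv_\varepsilon g$.

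A derivation is finite exactly when it does not use Cont.

### 2.2 Semantics

A *behaviour* is a bisimilarity class of finite charts. A chart is a pointed $\Sigma$-labelled transition system whose states may output variables $x_1,x_2,\dots$. A behaviour $p$ is determined by the finite set $\beta(p)$ of its outputs $x_i$ and transitions $(a,p')$. Milner's operations [9] satisfy

$$\beta(\mathbf 0)=\emptyset,\quad \beta(x_i)=\{x_i\},\quad \beta(a.p)=\{(a,p)\},\quad \beta(p+q)=\beta(p)\cup\beta(q),$$

$$\beta(p[P])=\{(a,p'[P]):(a,p')\in\beta(p)\}\ \cup\bigcup_{x_i\in\beta(p)}\beta(P_i),$$

$$\beta(\mu x.p)=\{(a,p'[\mu x.p/x]):(a,p')\in\beta(p)\}\ \cup\ \{x_i\in\beta(p):x_i\ne x\}.$$

Here $p[P]$ substitutes the entries of the tuple $P$ for the variables of $p$.

The *behavioural distance* $d$ is the least pseudometric bounded by $1$ such that $d(p,q)$ is the Hausdorff distance between $\beta(p)$ and $\beta(q)$. In this equation $(a,p')$ and $(a,q')$ are at distance $\frac12d(p',q')$, all other distinct elements are at distance $1$, and $\inf\emptyset=1$. Since the sets are finite, the equation gives, for $0\le r<1$:

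> **(★)** $d(p,q)\le r$ if and only if $p$ and $q$ have the same outputs, and each transition $(a,p')$ of either is matched by a transition $(a,q')$ of the other with $d(p',q')\le2r$.

On tuples, $d$ is the maximum over the entries, and is $0$ for empty tuples.

In the category $\mathsf{RegBeh}$, a morphism $m\to n$ is an $m$-tuple of behaviours in the variables $x_1,\dots,x_n$. Composition is substitution. The product $\oplus$ is the coproduct, given by renaming variables and concatenating tuples. It is classical that recursion makes this a traced category [2, 4], with

$$\mathrm{Tr}(p_1,\dots,p_m,q)=\big(p_i[\mu x_{n+1}.q/x_{n+1}]\big)_{i\le m}.$$

The construction of [6] embeds it, preserving products and traces, in a compact closed category $\mathrm{Int}(\mathsf{RegBeh})$. Morphisms there are again tuples. Their composition and product are fixed expressions in the composition, product, symmetries and trace of $\mathsf{RegBeh}$.

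The semantics $[\![-]\!]$ is the symmetric monoidal functor into $\mathrm{Int}(\mathsf{RegBeh})$ that preserves cup and cap and has

$$[\![\Delta]\!]=(x_1+x_2),\quad[\![!]\!]=(\mathbf 0),\quad[\![\nabla]\!]=(x_1,x_1),\quad[\![\iota]\!]=(),\quad[\![a]\!]=(a.x_1).$$

We abbreviate $d([\![f]\!],[\![g]\!])$ to $d(f,g)$.

> **Theorem.** Let $f,g:v\to w$ be arbitrary diagrams and let $\varepsilon\in\mathbb Q_{\ge0}$. Then $f\equiv_\varepsilon g$ is derivable if and only if $d(f,g)\le\varepsilon$. If $d(f,g)<\varepsilon$, it has a finite derivation.

The equivalence is the soundness and completeness theorem of [12].

### 2.3 Two standard facts about wires

We use two general facts about compact closed categories. They depend only on A1 and A2.

First, feedback satisfies the trace laws [6]. For all well-typed instances:

- **T1.** $\mathrm{Tr}^k((g\oplus\mathrm{id}_k);f;(h\oplus\mathrm{id}_k))=g;\mathrm{Tr}^kf;h$, and $\mathrm{Tr}^k(g\oplus f)=g\oplus\mathrm{Tr}^kf$.
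- **T2.** $\mathrm{Tr}^k(f;(\mathrm{id}_w\oplus g))=\mathrm{Tr}^l((\mathrm{id}_v\oplus g);f)$ for $g:l\to k$.
- **T3.** $\mathrm{Tr}^k((\mathrm{id}_k\oplus g);\sigma_{k,l})=g$ for $g:k\to l$.

Second, a forward wiring equals a permutation $\pi$ beside some number $j$ of circles [7]. That is, it equals $\mathrm{Tr}^j(\pi\oplus\mathrm{id}_j)$.

## 3. Soundness

An operation is *nonexpansive* if the distance between two results is at most the maximum of the distances between corresponding arguments.

**Lemma 1.** Substitution and recursion are nonexpansive for $d$.

*Proof.* Fix tuples $P,Q$. We show by induction on $k$ that, for all $p,q$,

$$d(p[P],q[Q])\le R:=\max\big(d(p,q),\,d(P,Q),\,2^{-k}\big).$$

This is trivial if $R=1$, which covers $k=0$. Otherwise apply (★) with $r=R$. The behaviours $p,q$ have the same outputs, as do $P_i,Q_i$ for each $i$. Hence so do $p[P]$ and $q[Q]$.

A transition of $p[P]$ inherited from $P_i$ is matched within $2R$ by one inherited from $Q_i$. Any other transition is $(a,p'[P])$ with $(a,p')\in\beta(p)$. Choose $(a,q')\in\beta(q)$ with $d(p',q')\le2R$. By induction, $d(p'[P],q'[Q])\le2R$. Symmetry and (★) finish the induction, and we let $k\to\infty$.

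For recursion, put $D=d(\mu x.p,\mu x.q)$ and $r=d(p,q)$. We may assume $r<1$. Then $\mu x.p$ and $\mu x.q$ have the same outputs. By (★) and the substitution case, their transitions match within $\max(2r,D)$. So $D\le\max(r,D/2)$, which gives $D\le r$. ∎

It follows that composition, product and trace in $\mathsf{RegBeh}$ are nonexpansive. Hence so are composition and product in $\mathrm{Int}(\mathsf{RegBeh})$, and Seq and Tens are sound. Pref is sound because $d(a.p,a.q)=\frac12d(p,q)$. Top, Sym, Max, Triang and Cont hold for any pseudometric bounded by $1$.

It remains to check the equations.

- A1 and A2 hold in every compact closed category.
- B1–B3 and B10 say that $+$ is associative, commutative and idempotent with unit $\mathbf 0$. These are laws of union.
- B4–B9, C1 and Codel hold because $[\![\nabla]\!]$ is a codiagonal and the object $0$ is initial.
- B11 holds because $\mu x_2.(x_1+x_2)=x_1$, so its left side denotes $x_1+x_1=x_1$.

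Thus every derivable judgement $f\equiv_\varepsilon g$ satisfies $d(f,g)\le\varepsilon$.

## 4. Completeness

Define the *provable distance*

$$\delta(f,g)=\inf\{\varepsilon: f\equiv_\varepsilon g\text{ has a finite derivation}\}.$$

By the rules, $\delta$ is a pseudometric bounded by $1$, the operations $;$ and $\oplus$ are nonexpansive for it, and

$$\delta(\vec a;f,\ \vec a;g)\le\tfrac12\,\delta(f,g).\tag{1}$$

Every operation built from $;$, $\oplus$ and fixed diagrams is therefore nonexpansive. In particular $\mathrm{Tr}$ is.

Soundness gives $d\le\delta$. We prove $\delta\le d$.

From now on we identify diagrams at $\delta$-distance $0$. This is a congruence. It contains the equational axioms and the Codel equations $\iota_m;f=\iota_n$, and both $\delta$ and $d$ respect it.

### 4.1 Loop-free diagrams

For forward diagrams with codomain $n$, put $\langle f,g\rangle=(f\oplus g);\nabla_n$. By the monoid laws this operation is associative with unit $\iota_n$. So we may write $\langle f_1,\dots,f_k\rangle$ for any $k\ge0$.

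Define diagrams of type $1\to n$ by

$$\mathbf 0={!};\iota_n,\qquad x_i=\iota_{i-1}\oplus\mathrm{id}\oplus\iota_{n-i},\qquad a.t=a;t,\qquad s+t=\Delta;\langle s,t\rangle.$$

A *term* is an expression built from these four operations. It is loop-free and denotes the behaviour of the same name. The diagram $\langle t_1,\dots,t_m\rangle$ denotes the corresponding tuple. The *summands* of a term are the terms $x_i$ and $a.t'$ obtained by splitting its outer sums and dropping zeros.

**Lemma 2.** Let $c:m\to n$ be loop-free.

(a) $\nabla_m;c=\langle c,c\rangle$.

(b) On terms, $+$ is associative, commutative and idempotent, with unit $\mathbf 0$.

(c) $c=\langle t_1,\dots,t_m\rangle$ for some terms $t_i$.

*Proof.* (a) For $\Delta$, $!$ and $a$ this is B7, B8 and C1. For $\nabla$ and $\iota$ it follows from the commutative monoid laws. It holds for identities and symmetries, and it is preserved by $;$ and $\oplus$.

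(b) By (a) and B10, $t+t=\Delta;\nabla;t=t$. The other laws follow from the corresponding laws for $\Delta$ and $\nabla$.

(c) The unit law gives $\mathrm{id}_m=\langle x_1,\dots,x_m\rangle$. The diagram $c$ is a composite of layers $L=\mathrm{id}_i\oplus g\oplus\mathrm{id}_j$, where $g$ is a box or $\sigma_{1,1}$.

By (a) and Codel, postcomposition with $L$ commutes with tupling, $+$ and $\mathbf 0$. It trivially commutes with prefixing. By the unit law and Codel, each $x_k;L$ has one of the forms

$$x_l,\qquad\mathbf 0,\qquad x_l+x_{l+1},\qquad a.x_l.$$

So postcomposition with $L$ sends tuples of terms to tuples of terms. Induct on the number of layers. ∎

**Lemma 3.** If $c,c':m\to n$ are loop-free, then $\delta(c,c')\le d(c,c')$.

*Proof.* Tupling is nonexpansive for $\delta$, and $d$ is the maximum over entries. By Lemma 2(c) it therefore suffices to treat two terms $s,t$. Induct on their total size. Put $r=d(s,t)$; we may assume $r<1$.

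By (★), every summand of either term has a partner among the summands of the other. A variable is its own partner. Prefixed partners have the form $a.s'$ and $a.t'$ with $d(s',t')\le2r$. By induction and (1), partners are at $\delta$-distance at most $r$.

List the pairs as $(s_1,t_1),\dots,(s_k,t_k)$, with $s_j$ from $s$ and $t_j$ from $t$. Every summand occurs, so Lemma 2(b) gives $s=\sum_js_j$ and $t=\sum_jt_j$. Since $+$ is nonexpansive, $\delta(s,t)\le r$. ∎

### 4.2 One loop

For $t:1\to n+1$, put $t^\dagger=\mathrm{Tr}(\nabla;t):1\to n$. Both of the following identities come from sliding a merge around the loop.

**Lemma 4.** Let $u:m\to n+1$ and $t:1\to n+1$.

(a) $\mathrm{Tr}\langle u,t\rangle=u;\langle\mathrm{id}_n,t^\dagger\rangle$.

(b) $(t+x_{n+1})^\dagger=t^\dagger$.

*Proof.* (a) Expand $\nabla_{n+1}$ and apply T1. This gives $\mathrm{Tr}\langle u,t\rangle=u;\langle\mathrm{id}_n,K\rangle$, where

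$$\begin{aligned}
K&=\mathrm{Tr}\big((\mathrm{id}\oplus t);(\sigma_{1,n}\oplus\mathrm{id});(\mathrm{id}_n\oplus\nabla)\big)\\
&=\mathrm{Tr}^2\big((\mathrm{id}\oplus(\nabla;t));(\sigma_{1,n}\oplus\mathrm{id})\big)&&\text{by T2}\\
&=\mathrm{Tr}\big((\mathrm{id}\oplus t^\dagger);\sigma_{1,n}\big)=t^\dagger&&\text{by T1, T3.}
\end{aligned}$$

(b) The unit law gives $t+x_{n+1}=\Delta;(t\oplus\mathrm{id});(\mathrm{id}_n\oplus\nabla)$. Hence

$$\begin{aligned}
(t+x_{n+1})^\dagger&=\mathrm{Tr}^2\big((\mathrm{id}\oplus\nabla);\nabla;\Delta;(t\oplus\mathrm{id})\big)&&\text{by T2}\\
&=\mathrm{Tr}^2\big((\nabla\oplus\mathrm{id});\nabla;\Delta;(t\oplus\mathrm{id})\big)&&\text{by associativity}\\
&=\mathrm{Tr}\big(\nabla;\mathrm{Tr}(\nabla;\Delta);t\big)=t^\dagger&&\text{by T1, B11.}\qquad\blacksquare
\end{aligned}$$

Call a forward diagram *approximable* if it is a $\delta$-limit of loop-free diagrams.

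**Lemma 5.** If $c:m+1\to n+1$ is loop-free, then $\mathrm{Tr}\,c$ is approximable.

*Proof.* By Lemma 2(c), $c=\langle u,t\rangle$ with $u$ loop-free and $t$ a term. By Lemma 4(a), it suffices to approximate $t^\dagger$. By Lemmas 2(b) and 4(b), we may assume that $x_{n+1}$ is not a summand of $t$. For arbitrary $h:1\to n$, put

$$F(h)=t;\langle\mathrm{id}_n,h\rangle.$$

*The map $F$ fixes $t^\dagger$.* By Lemmas 2(a) and 4(a),

$$t^\dagger=\mathrm{Tr}(\nabla;t)=\mathrm{Tr}\langle t,t\rangle=F(t^\dagger).$$

*The map $F$ is a contraction.* Let $e:1\to n$ be the sum of the variable summands of $t$. Let $p:1\to n+1$ be the sum of its other summands $a_1.t_1,\dots,a_k.t_k$. Then

$$p=\Delta^{(k)};\vec a;\langle t_1,\dots,t_k\rangle,$$

where $\Delta^{(k)}:1\to k$ is iterated $\Delta$, with $\Delta^{(0)}={!}$. The unit law and associativity give, respectively,

$$t=(e\oplus\iota)+p=\Delta;(e\oplus p);(\nabla_n\oplus\mathrm{id}),$$

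$$(\nabla_n\oplus\mathrm{id});\langle\mathrm{id}_n,h\rangle=\langle\mathrm{id}_n,\langle\mathrm{id}_n,h\rangle\rangle.$$

Combining these,

$$F(h)=e+\big(\Delta^{(k)};\vec a;\langle t_1,\dots,t_k\rangle;\langle\mathrm{id}_n,h\rangle\big).$$

The only occurrence of $h$ is behind $\vec a$. So (1) gives $\delta(F(h),F(h'))\le\frac12\delta(h,h')$.

The diagrams $F^j(\mathbf 0)$ are loop-free, and

$$\delta\big(t^\dagger,F^j(\mathbf 0)\big)=\delta\big(F^j(t^\dagger),F^j(\mathbf 0)\big)\le2^{-j}.\qquad\blacksquare$$

This proof duplicates the loop-free body $t$, but never $h$ or $t^\dagger$. That is why no co-copying theorem for general diagrams is needed.

### 4.3 Density

**Lemma 6.** Every forward diagram is approximable.

*Proof.* The operation $\mathrm{Tr}$ is nonexpansive, and a limit of approximable diagrams is approximable. So Lemma 5 shows that $\mathrm{Tr}$ preserves approximability. It remains to write each forward diagram as an iterated trace of a loop-free one. We do this by pulling all the boxes out of the wiring.

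Every diagram $f:v\to w$, of any type, has the form

$$\mathrm{Tr}^k\big((\mathrm{id}_v\oplus G);W\big)$$

with $G:k\to l$ loop-free and $W$ a wiring. Indeed, wirings have this form with $k=l=0$, and boxes have it by T3. Given a composite or product of two such expressions, use T1 and symmetries to move both traces outside. The result has the same form, with $G\oplus G'$ in place of $G$.

If $f$ is forward, then so is $W$, and hence $W=\mathrm{Tr}^j(\pi\oplus\mathrm{id}_j)$ for a permutation $\pi$. By T1,

$$f=\mathrm{Tr}^{k+j}\big(((\mathrm{id}_v\oplus G);\pi)\oplus\mathrm{id}_j\big),$$

and the diagram under the trace is loop-free. ∎

### 4.4 Proof of the theorem

Let $f,g$ be forward and let $\eta>0$. By Lemma 6, choose loop-free $c,c'$ with $\delta(f,c)\le\eta$ and $\delta(g,c')\le\eta$. Lemma 3 and $d\le\delta$ give

$$\delta(f,g)\le2\eta+\delta(c,c')\le2\eta+d(c,c')\le4\eta+d(f,g).$$

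Hence $\delta(f,g)\le d(f,g)$.

Now let $f,g:v\to w$ be arbitrary. Use symmetries, cups and caps to bend each $\blacktriangleleft$ wire of the boundary to the opposite side. This gives forward diagrams $Bf$ and $Bg$. Bending back is an operation $B'$ with $B'Bf=f$, by the snake equations. Both operations place their argument in a fixed context, so they are nonexpansive for $\delta$ and for $d$. Therefore

$$\delta(f,g)=\delta(B'Bf,B'Bg)\le\delta(Bf,Bg)\le d(Bf,Bg)\le d(f,g).$$

So $\delta=d$ at every type.

If $d(f,g)<\varepsilon$, the definition of $\delta$ and Max give a finite derivation of $f\equiv_\varepsilon g$. If $d(f,g)\le\varepsilon$, this applies to every rational $\varepsilon'>\varepsilon$, and one use of Cont derives $f\equiv_\varepsilon g$. The converse was proved in Section 3. ∎
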